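# The main theorem of Morse theory on singular spaces: a sharp criterion, and Higgs bundles of every rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilkin proved, under five conditions, that the sublevel sets of a function on a singular space change by attaching the unstable set of a critical set. We replace his last two conditions by one that is necessary and sufficient for a deformation retraction. We show that it holds on all invariant subanalytic sets when the metric is analytic and a one-sided gradient inequality holds. Our main result extends the theorem to the infinite-dimensional singular spaces that motivated it, where only low-rank cases had been treated. It applies to the Yang–Mills–Higgs heat flow on Higgs bundles of every rank and, more generally, on holomorphic sections with values in any affine $G$-variety over a compact Riemann surface.

## 1. Introduction

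### 1.1 Known results

Let $M$ be a finite-dimensional Riemannian manifold, $f:M\to\mathbb R$ a smooth function, and $Z\subset M$ a closed set preserved by the flow of $-\nabla f$. Critical points and critical values always refer to zeros of $\nabla f$ in $Z$. Put $Z_a=Z\cap\{f\le a\}$.

Suppose that $c\in(a,b)$ is the only critical value in $[a,b]$. Let $C$ be the critical set at level $c$. Let $W$ be its unstable set, that is, the set of points of $Z$ having a backward trajectory that converges to a point of $C$.

Wilkin [W1, Theorem 1.1] proved that $Z_b\simeq Z_a\cup W$ under the following conditions.

1. The critical values are isolated.
2. For regular values $a<b$, every trajectory in $Z$ that meets $f^{-1}(a,b)$, in each time direction, either reaches $f^{-1}\{a,b\}$ or converges.
3. $M$ and $f$ are real analytic.
4. Trajectories that pass close to a critical point and descend below its level stay close to its unstable set.
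5. In a level set just below $c$, the trace of $W$ is a strong deformation retract of an open neighbourhood, and the intermediate images form a continuously nested family of open sets.

He verified these conditions for the norm-square of a moment map on a complex affine variety [W1, Theorem 1.2]. He later showed that (1)–(3) imply (4) when $Z$ is locally compact [W2]. Condition (5) remained a hypothesis.

The motivating examples in [W1] are singular spaces from gauge theory, such as the space of Higgs bundles. Neither [W1] nor [W2] applies to them: they are not locally compact, and the flow is a heat flow that cannot in general be run backwards. For these spaces the following is known.

* The Morse theory of the smooth space of connections is due to Atiyah–Bott, Daskalopoulos and Råde [AB, Da, Ra].
* In the singular case, the change in equivariant cohomology was determined by special arguments for rank two Higgs bundles [DWWW], rank two pairs [WW1] and $U(2,1)$-Higgs bundles [WW2].
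* For Higgs bundles of any rank, the flow converges [W3, BW], and the complex gauge orbits that meet an unstable set have been classified [W4].

To my knowledge, the main theorem of Morse theory has not been proved for these spaces in general rank.

### 1.2 New results

A closed invariant subset $A$ of a space $N$ with a group action is an *equivariant NDR* if there are an invariant open set $U\supset A$ and an equivariant homotopy $h_t:U\to N$ such that $h_0$ is the inclusion, $h_t|_A=\mathrm{id}$, and $h_1(U)\subset A$. We abbreviate "strong deformation retract" to SDR.

**Theorem A.** *Assume (1)–(3), and let $\Gamma$ be any group of isometries of $M$ preserving $f$ and $Z$. Put $N=Z\cap f^{-1}(a)$ and $L=W\cap N$. Then $Z_a\cup W$ is an equivariant SDR of $Z_b$ if and only if $L$ is an equivariant NDR in $N$.*

The next theorem uses the one-sided Polyak–Łojasiewicz inequality
$$\|\nabla f\|^2\ge\kappa\,(c-f),\qquad \kappa>0. \tag{PL}$$
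It imposes nothing where $f\ge c$.

**Theorem B.** *Suppose in addition that the metric is analytic, $Z$ is subanalytic, $\Gamma$ is a compact Lie group, and each point of $C$ has a neighbourhood in $Z$ on which (PL) holds. Then $Z_a\cup W$ is an equivariant SDR of $Z_b$.*

Every minimally degenerate function in the sense of Kirwan [Ki] satisfies (PL); see §4. So Theorem B extends [W1, Theorem 1.2] from moment maps on affine varieties to all analytic Morse–Kirwan functions satisfying (1) and (2), on all closed invariant subanalytic sets.

For the main result, fix the following data.

* A closed connected Riemann surface $X$ with a Kähler metric.
* Compact connected Lie groups $K$ and $K'$, an invariant inner product on $\mathfrak k$, and a central element $\tau\in\mathfrak k$. Put $G=K^{\mathbb C}$.
* A unitary representation $V$ of $K\times K'$, and a closed $G\times K'$-invariant algebraic subvariety $Y\subset V$.
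* A principal $K$-bundle $P$ over $X$, and a principal $K'$-bundle $P'$ with a fixed connection.

Let $\mathcal V$ be the associated bundle with fibre $V$. Let $\mathcal X$ be the affine space of smooth pairs $(A,\phi)$, where $A$ is a connection on $P$ and $\phi$ is a section of $\mathcal V$. Give $\mathcal X$ the $C^\infty$ topology, and let $\mathcal G$ be the gauge group of $P$. Using real inner products, define $\mu_V:V\to\mathfrak k$ by $\langle\mu_V(v),\eta\rangle=\frac12\langle i\eta v,v\rangle$. Put
$$Z=\{(A,\phi):\bar\partial_A\phi=0,\ \phi\text{ takes values in }Y\},$$
$$\mu=*F_A+\mu_V(\phi)-\tau,\qquad f=\tfrac12\|\mu\|_{L^2}^2 .$$
The Yang–Mills–Higgs heat flow is $\dot y=-\nabla f(y)$, where $\nabla f$ is the $L^2$ gradient. Define $Z_a$, $C$ and $W$ as before.

**Theorem C.** *The heat flow is a continuous global semiflow on $Z$. Let $a<b$ be regular values.*

1. *If $[a,b]$ contains no critical value, then $Z_a$ is a $\mathcal G$-equivariant SDR of $Z_b$.*
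2. *If $[a,b]$ contains exactly one critical value, then $Z_a\cup W$ is a $\mathcal G$-equivariant SDR of $Z_b$, and*
$$H^*_{\mathcal G}(Z_b,Z_a)\cong H^*_{\mathcal G}(W,W\setminus C).$$
3. *If the inner product on $\mathfrak k$ is, up to scale, rational on the integral lattice of a maximal torus, then each bounded interval contains only finitely many critical values.*

The trace form of any faithful unitary representation satisfies the hypothesis of part 3.

For $G$-Higgs bundles, take $K'=U(1)$, let $P'$ be the frame bundle of the canonical bundle, and take $Y=V=\mathfrak g$. Other choices give Higgs bundles for connected real reductive groups, Bradlow pairs, and twisted quiver bundles with relations. There is no restriction on rank, degree, genus or stability parameter. The critical sets may be singular and non-compact modulo gauge, and the Morse index may jump along them.

The proof of Theorem C has three steps.

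1. We prove (PL), which forces backward trajectories to converge exponentially.
2. We parametrise these trajectories, modulo gauge, by finite-dimensional analytic sets.
3. We deduce that $Z_a\cup W$ is an NDR that attracts $Z_b$.

The idea of exploiting analyticity of the unstable set comes from [W1]. We do not identify $W$ with a bundle of negative slices, and we do not know whether (PL) can be dropped from Theorem B.

## 2. Equivariant retracts

In this section a group acts by isometries on a separable metric space $\mathcal M$. Retractions, homotopies and their domains are understood to be equivariant. The invariant open sets are exactly the open sets of the pseudometric $\inf_g d(gx,y)$. Hence invariant cut-off functions and partitions of unity exist.

In Lemma 2.1, $\mathcal M$ is a Riemannian manifold or an affine Fréchet space with an affine action. For $(x,y)$ near the diagonal, $[x,y]_t$ denotes the short geodesic or straight segment from $x$ to $y$, with $0\le t\le1$. The lemma adapts classical results of Hanner and Borsuk.

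**Lemma 2.1.** *Let $A,A_1,A_2,Z$ be closed invariant subsets of $\mathcal M$.*

(a) *Suppose each point of $A$ has an invariant open neighbourhood $U$ with an equivariant map $U\to A$ that fixes $U\cap A$ pointwise. Then $A$ is a neighbourhood retract.*

(b) *If $A_1$, $A_2$ and $A_1\cap A_2$ are neighbourhood retracts, so is $A_1\cup A_2$.*

(c) *If $A\subset Z$ are both neighbourhood retracts of $\mathcal M$, then $A$ is an NDR in $Z$.*

*Proof.* (a) Choose countably many such maps $r_i:U_i\to A$, with $U_i$ so small that $[x,r_ix]_t$ is defined. Choose them together with invariant cut-offs $\lambda_i$ supported in $U_i$, so that the interiors of the sets $\{\lambda_i=1\}$ cover $A$. Put $\sigma_i(x)=[x,r_ix]_{\lambda_i(x)}$, extended by the identity. Each $\sigma_i$ fixes $A$ pointwise.

Let $O_n$ be the interior of $(\sigma_n\cdots\sigma_1)^{-1}(A)$. If $x\in A$ is interior to $\{\lambda_n=1\}$, then $x\in O_n$ by continuity. The maps $\sigma_n\cdots\sigma_1|_{O_n}$ agree on overlaps, and together they give the retraction.

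(b) Put $A_0=A_1\cap A_2$. Let $r_j$ be a retraction onto $A_j$, and put $d_j=d(x,A_j)$. By (a), it suffices to define a retraction near $A_0$. Take the identity on $A_0$, and elsewhere take
$$r_1\big([x,r_0x]_{d_1/d_2}\big)\ \text{ if }d_1\le d_2,\qquad r_2\big([x,r_0x]_{d_2/d_1}\big)\ \text{ if }d_2\le d_1 .$$
Both formulas give $r_0x$ when $d_1=d_2$. The map is continuous at $x_0\in A_0$, since $[x,r_0x]_t\to x_0$ uniformly in $t$ as $x\to x_0$.

(c) Take $h_t(x)=r_Z([x,r_Ax]_t)$. ∎

We use Frisch's theorem [Fr]: the ring of germs of analytic functions along a compact semianalytic set $B\subset\mathbb R^n$ is Noetherian. It has the following consequence.

**(F)** *The common zero set in $B$ of any family of functions analytic near $B$ is the zero set of a finite subfamily. In particular, it is semianalytic.*

Call a subset of a Hilbert space *tame* if it equals $F(B)$, where $B\subset\mathbb R^n$ is compact semianalytic and $F$ is analytic near $B$. Finite unions of tame sets are tame. In finite dimensions the tame sets are exactly the compact subanalytic sets, by the uniformization theorem [BM, Theorem 0.1].

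**Lemma 2.2.** *Let a compact Lie group act continuously and orthogonally on a separable Hilbert space $E$. Then every invariant tame set $Q\subset E$ is an equivariant neighbourhood retract.*

*Proof.* Write $Q=F(B)$. By the Peter–Weyl theorem, the vectors $e$ lying in finite-dimensional invariant subspaces are dense. Apply (F) on $B\times B$ to the functions $\langle F(q)-F(q'),e\rangle$. We obtain a finite-dimensional invariant subspace $E'$ whose orthogonal projection $\Pi$ is injective on $Q$. Thus $\Pi$ maps $Q$ homeomorphically onto a compact subanalytic set $Q'\subset E'$.

Let $\pi:E'\to\mathbb R^m$ be an invariant polynomial map that separates orbits. The compact subanalytic set $\pi(Q')$ is the zero set of a globally subanalytic $C^2$ function $h$ [DM, 4.22]. Then $(h\circ\pi)^2$ is an invariant, non-negative, globally subanalytic $C^2$ function with compact zero set $Q'$. The limit of the negative gradient flow of such a function is a retraction $r'$ of a neighbourhood onto its zero set [Ku]. Here $r'$ is equivariant, and $(\Pi|_Q)^{-1}r'\,\Pi$ is the required retraction. ∎

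The next lemma is an equivariant, non-compact form of a known principle for attractors; compare [Jo].

**Lemma 2.3.** *Let $\varphi$ be a continuous equivariant semiflow on $\mathcal M$, and let $A$ be an NDR with $\varphi_t(A)\subset A$ for all $t\geq0$. Suppose that for every invariant open $U\supset A$, each point has a neighbourhood $O$ with $\varphi_t(O)\subset U$ for all large $t$. Then $A$ is an SDR of $\mathcal M$.*

*Proof.* Let $(U,h_t)$ be the NDR data. For $n\ge0$, let $O_n$ be the interior of $\{y:\varphi_ty\in U\text{ for all }t\ge n\}$. These invariant open sets cover $\mathcal M$. Moreover $A\subset O_0$, by the hypothesis and by continuity on compact time intervals.

Take an invariant partition of unity $(\lambda_n)$ subordinate to $O_0,\ O_1\setminus A,\ O_2\setminus A,\dots$, and put $T=\sum n\lambda_n$. Then $T=0$ on $A$. Since $T(y)\ge\min\{n:\lambda_n(y)>0\}$, we have $\varphi_{T(y)}y\in U$ for every $y$. Follow the homotopy $\varphi_{tT(y)}y$ by $h_t$. ∎

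## 3. Proof of Theorem A

On a small ball of radius $\delta$ about $x\in C$, the Łojasiewicz inequality gives $|\nabla f|\ge\kappa|f-c|^{1-\theta}$ with $\kappa>0$ and $0<\theta<1$. Hence a trajectory segment in this ball on which $|f-c|\le\eta$ has length at most $2\eta^\theta/(\kappa\theta)$. Making this less than $\delta/2$ gives:

**(∗)** *For every small $\delta$ there is $\eta>0$ such that every trajectory passing sufficiently close to $x$ stays within distance $\delta$ of $x$ while $|f-c|\le\eta$.*

Let $z\in Z\cap f^{-1}[a,b]$, and let $\ell$ lie in the closed interval between $f(z)$ and $c$. By (2), the closure of the trajectory of $z$ contains a unique point $\Psi(z,\ell)$ at level $\ell$.

The map $\Psi$ is continuous. Where its value is not critical, this follows from transversality to the level set. Where its value is $x\in C$, nearby trajectories pass close to $x$, and (∗) applies. Therefore $\Psi(z,(1-t)f(z)+tc)$, used for $f(z)\ge c$, makes $Z_c$ an equivariant SDR of $Z_b$. Also, $L=\{n\in N:\Psi(n,c)\in C\}$ is closed.

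Define a continuous surjection
$$q:(N\times[a,c])\sqcup C\to Z\cap f^{-1}[a,c]$$
by $\Psi$ on the first piece and by inclusion on the second. We claim that $q$ is proper; the argument is similar to that of [W2]. Suppose $q(n_j,\ell_j)\to z$.

* If $z\notin C$, then $n_j$ converges, by continuous dependence on initial data.
* If $z\in C$, then (∗) puts the points $\Psi(n_j,c-\eta)$ in a compact ball for large $j$. A subsequence converges to a non-critical point, and the corresponding $n_j$ converge.

This proves the claim. It follows that $q\times\mathrm{id}_{[0,1]}$ is a quotient map.

Suppose that $L$ is an equivariant NDR in $N$. After an invariant cut-off, $(N,L)$ is an NDR pair in the sense of [Ma, Ch. 6, §4], with invariant data. The explicit formulas there make $(N\times\{a\})\cup(L\times[a,c])$ an equivariant SDR of $N\times[a,c]$. Extend this homotopy by the identity on $C$.

Every fibre of $q$ with more than one point lies in $(L\times\{c\})\sqcup C$, which the homotopy fixes. So the homotopy descends through $q$. Extended by the identity on $Z_a$, it retracts $Z_c$ onto $Z_a\cup W$.

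Conversely, let $r_t$ be an equivariant strong deformation retraction of $Z_b$ onto $Z_a\cup W$. The flow identifies the open set $O=Z\cap f^{-1}(a,c)$ with $N\times(a,c)$, and $O\cap W$ with $L\times(a,c)$. Fix $\ell\in(a,c)$. The set of $n\in N$ with $r_t(n,\ell)\in O$ for all $t$ is an invariant open neighbourhood of $L$. On it, $h_t(n)=\mathrm{pr}_N\,r_t(n,\ell)$ is the required homotopy. ∎

**Example.** Take $f=y^2-x^2$ on $\mathbb R^2$, and $Z=\{xy\in\{0,1,\frac12,\frac13,\dots\}\}$. Conditions (1)–(4) and (PL) hold. But $N$ consists of two convergent sequences with their limits, and $L$ consists of the two limits. So $L$ is not an NDR, and $Z_a\cup W$ is not an SDR of $Z_b$. Thus the hypothesis on $Z$ in Theorem B cannot be omitted.

## 4. Backward trajectories and the proof of Theorem B

The next lemma applies the Lyapunov–Perron method to the *velocity* of a trajectory. In gauge theory this avoids fixing a gauge along the flow. We treat two cases together.

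* **(I)** $E^s=\mathbb R^n$ for all $s$, and $\mathcal L$ is self-adjoint for some inner product.
* **(II)** $E^s$ is the Sobolev space $H^s$ of sections of a vector bundle over $X$, and $\mathcal L$ is a self-adjoint second-order elliptic operator with positive symbol.

Let $\Pi_-$ be the spectral projection onto the finite-dimensional negative space $E_-$ of $\mathcal L$, and put $\Pi_+=1-\Pi_-$. Choose $\gamma>0$ so that $\mathcal L$ has no eigenvalue in $[-\gamma,0)$. Let $\mathcal C^s_\gamma$ be the Banach space of continuous paths $v:(-\infty,0]\to E^s$ with $\sup_t e^{-\gamma t}\|v(t)\|_s<\infty$.

Fix $k\ge3$. Let $\mathcal R$ be an analytic map from a neighbourhood of $0\in E^k$ to $\mathrm{Hom}(E^k,E^{k-1})$, with $\mathcal R(0)=0$. Consider
$$\dot v=-\mathcal Lv+\mathcal R(u)v,\qquad u(t)=p+\int_{-\infty}^tv. \tag{4.1}$$

**Lemma 4.1.** *There is an analytic map $(p,\xi)\mapsto v_{p,\xi}\in\mathcal C^k_\gamma$, defined near $0\in E^k\times E_-$, with the following properties.*

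(a) *Every solution of (4.1) with $(p,v)$ sufficiently small in $E^k\times\mathcal C^k_\gamma$ satisfies $v=v_{p,\xi}$, where $\xi=\Pi_-v(0)$.*

(b) *In case (II), suppose that $\mathcal R$ is a continuous polynomial $E^s\to\mathrm{Hom}(E^s,E^{s-1})$ for every $s\ge k$. If $p$ is smooth, then $v_{p,\xi}\in\mathcal C^s_\gamma$ for all $s$.*

*Proof.* Put
$$(\mathcal Kg)(t)=\int_{-\infty}^te^{-(t-r)\mathcal L}\Pi_+g(r)\,dr-\int_t^0e^{-(t-r)\mathcal L}\Pi_-g(r)\,dr .$$
By the spectral theorem, $e^{-t\mathcal L}\Pi_+:E^{s-1}\to E^{s+1/2}$ has norm $O(1+t^{-3/4})$ for $t>0$. Together with the choice of $\gamma$, this shows that $\mathcal K:\mathcal C_\gamma^{s-1}\to\mathcal C_\gamma^{s+1/2}$ is bounded.

By variation of constants, a solution of (4.1) in $\mathcal C^k_\gamma$ satisfies
$$v=e^{-t\mathcal L}\xi+\mathcal K(\mathcal R(u)v),\qquad \xi=\Pi_-v(0).$$
The last term of the first equation is analytic in $(p,v)$ and vanishes to second order at the origin. The analytic implicit function theorem gives $v_{p,\xi}$ and (a).

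For (b), the same equation shows that $v\in\mathcal C^s_\gamma$ implies $v\in\mathcal C_\gamma^{s+1/2}$. ∎

Write $u_{p,\xi}(t)=p+\int_{-\infty}^tv_{p,\xi}$. Below, $\lesssim$ denotes inequality up to a constant that is independent of the trajectory and of time.

**Proof of Theorem B.** Use analytic coordinates centred at $x\in C$. The velocity $v$ of a trajectory $u$ satisfies $\dot v=-\mathcal Lv+\mathcal R(u)v$, where $\mathcal L=d(\nabla f)_0$ and $\mathcal R(u)=\mathcal L-d(\nabla f)_u$.

Let $u(0)\in W$ be close to $x$. By (∗), its whole backward trajectory stays close to $x$. Put $\varepsilon(t)=c-f(u(t))\ge0$. By (PL), $\dot\varepsilon\ge\kappa\varepsilon$, so $\varepsilon(t)\le e^{\kappa t}\varepsilon(0)$ for $t\le0$. Since $|\dot v|\lesssim|v|$,
$$|v(t)|^2\lesssim\int_{t-1}^t|v|^2\lesssim\varepsilon(t).$$
Thus $v$ is small in $\mathcal C^k_\gamma$ if $\gamma\le\kappa/2$. By Lemma 4.1, $u=u_{p,\xi}$ with $(p,\xi)$ small.

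Let $B$ be the set of $(p,\xi)$ in a small closed ball such that
$$v_{p,\xi}(t)=-\nabla f(u_{p,\xi}(t))\quad\text{for all }t\le0 .$$
By (F), $B$ is compact semianalytic. Put $F(p,\xi)=u_{p,\xi}(0)$. We have shown that $W\subset F(B)$ near $x$. Conversely, a point of $Z\cap F(B)$ flows backwards to a critical point of $Z$ close to $x$, and this point lies in $C$. Hence $W=Z\cap F(B)$ near $x$.

So $W$ is subanalytic near $C$. The finite-time flow maps are local analytic diffeomorphisms preserving $W$, so $W$ is subanalytic near each of its points. Thus $L$ and $N$ are closed invariant subanalytic sets.

Any such set is an equivariant neighbourhood retract of $M$. To see this, pull it back by the analytic exponential map to a small closed ball normal to an orbit. Apply Lemma 2.2 to the stabiliser, and extend the resulting map to a tubular neighbourhood of the orbit by equivariance. Then use Lemma 2.1(a).

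By Lemma 2.1(c), $L$ is an equivariant NDR in $N$, and Theorem A applies. ∎

**A criterion for (PL).** Suppose that $f(z)\ge c$, and that $\frac{d^2}{d\theta^2}f(z+\theta s)\le-\lambda\|s\|^2$ for $0\le\theta\le1$, where $\lambda>0$. Taylor's formula at $y=z+s$ gives
$$c\le f(y)+\|\nabla f(y)\|\,\|s\|-\frac\lambda2\|s\|^2\le f(y)+\frac{\|\nabla f(y)\|^2}{2\lambda}. \tag{4.2}$$

For a minimally degenerate function, each $x\in C$ lies on a submanifold on which $f\ge c$, and whose tangent space is complementary to the negative eigenspace of the Hessian. In coordinates, every point near $x$ has the form $z+s$, with $z$ on this submanifold and $s$ small in that eigenspace. So (4.2) gives (PL).

## 5. The heat flow

From now on we are in the setting of Theorem C.

### 5.1 Preliminaries

Let $\mathcal X^k$ and $\mathcal G^{k+1}$ be the Sobolev completions, for $k\ge3$. Write $\|\cdot\|$ for the $L^2$ norm. The gauge-invariant norms
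$$\|v\|_{k,A}^2=\sum_{j\le k}\|\nabla_A^jv\|^2$$
are equivalent to a fixed $H^k$ norm $\|\cdot\|_k$, uniformly for $A$ in $H^k$-bounded sets. Let $d_k$ be their path metrics. Then $\sum_k2^{-k}\min(1,d_k)$ is a $\mathcal G$-invariant metric inducing the topology of $\mathcal X$. So §2 applies. The orbit space $\mathcal X/\mathcal G$ is Hausdorff.

We use the Coulomb slice theorem [DK, §4.2] in the following form. Let $A_0$ be a smooth connection with stabiliser $K_0$, which is a compact Lie group. Using the norms defined by $A_0$, put
$$S^k=\{(A_0+\alpha,\phi)\in\mathcal X^k:\ d_{A_0}^*\alpha=0,\ \|\alpha\|_k<\epsilon\}.$$
For small $\epsilon$, the following hold.

* The map $\mathcal G^{k+1}\times_{K_0}S^k\to\mathcal X^k$ is an analytic diffeomorphism onto an open set.
* A closed subset of $\mathcal X^k$ contained in $S^k$ has closed saturation.
* By elliptic regularity, the map restricts to a homeomorphism from $\mathcal G\times_{K_0}(S^k\cap\mathcal X)$ onto the smooth points of its image, in the $C^\infty$ topologies.

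The infinitesimal action at $y=(A,\phi)$ is $\rho_y\eta=(-d_A\eta,\eta\phi)$. The complex structure is $J(\alpha,\psi)=(*\alpha,i\psi)$. Integration by parts gives $d\mu_y^*=J\rho_y$, so $\nabla f=J\rho_y\mu$. The map $\mu$ is quadratic, and $d^2\mu$ is a pointwise bilinear map.

Put $\nu=\bar\partial_A\phi$ and $\tilde f=f+\frac12\|\nu\|^2$. Then $\nabla\tilde f=\nabla f$ on $Z$. The operator
$$\mathcal L_y=d(\nabla\tilde f)_y+\rho_y\rho_y^*$$
is self-adjoint and elliptic, with principal part $(d^*d+dd^*)\oplus\bar\partial^*\bar\partial$.

For a fixed $x\in\mathcal X$, put $\mathcal R(u)=\mathcal L_x-\mathcal L_{x+u}$. Then $\mathcal R(u)v$ is a sum of pointwise products of the types $u\nabla v$, $v\nabla u$, $uv$ and $uuv$. By Sobolev multiplication, $\mathcal R$ satisfies the hypothesis of Lemma 4.1(b).

Gauge invariance gives $\rho_y^*\nabla\tilde f(y)=0$. So every smooth solution $y=x+u$ of $\dot y=-\nabla\tilde f(y)$ satisfies
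$$\dot u=v,\qquad\dot v=-\mathcal L_xv+\mathcal R(u)v. \tag{5.1}$$

### 5.2 A bound for the section

Choose $d_0$ so that $\mathbb C[V]^G$ is generated in degrees at most $d_0$. In each degree $1,\dots,d_0$, take a basis of the invariants that is orthonormal for a $K'$-invariant inner product. Call the resulting polynomials $p_1,\dots,p_m$. Then $\sum|p_j|^2$ is $G\times K'$-invariant. Define
$$I(A,\phi)=\max_X\sum_j|p_j(\phi)|^2,\qquad Z^R=\{y\in Z:\ I(y)\le R,\ \max_X|\mu(y)|\le R\}.$$

The next lemma is the analogue of Simpson's bound for Higgs fields.

**Lemma 5.1.** *The functions $|\phi|$ and $|F_A|$ are uniformly bounded on $Z^R$.*

*Proof.* If $\mu_V(v)=0$, then $Gv$ is closed, by the Kempf–Ness theorem. If also every $p_j(v)=0$, then $0\in\overline{Gv}$, so $v=0$. By homogeneity,
$$|v|^2\lesssim|\mu_V(v)|+\sum_j|p_j(v)|^{2/\deg p_j}.$$
Hence $|\phi|^2\lesssim|\mu_V(\phi)|+1$ on $Z^R$.

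Since $\phi$ is holomorphic, $\nabla_A^*\nabla_A\phi=i*(F_A+F')\phi$, where $F'$ is the fixed curvature of $P'$. At a maximum of $|\phi|$ we therefore have
$$0\le\langle\nabla_A^*\nabla_A\phi,\phi\rangle=2\langle\mu_V(\phi),\,\mu+\tau-\mu_V(\phi)\rangle+O(|\phi|^2).$$
At this point, $|\mu_V(\phi)|^2\lesssim|\phi|^2\lesssim|\mu_V(\phi)|+1$. This bounds $\phi$, and hence also $*F_A=\mu+\tau-\mu_V(\phi)$. ∎

### 5.3 Existence and compactness

The methods in the next proof are standard; compare [DK, §6.3] and [Ra, W3].

**Proposition 5.2.**

(a) *The heat flow defines a continuous equivariant semiflow $\varphi_t$ on $Z$ for all $t\ge0$. Along it, $I$ is constant and $\max|\mu|$ is non-increasing.*

(b) *For $T\ge0$ and $k\ge3$, the map $\varphi_T$ extends to an analytic map into $\mathcal X^k$, defined on an open subset of $\mathcal X^{k+2}$ that contains $Z$.*

(c) *The set $\varphi_1(Z^R)$ has relatively compact image in $Z/\mathcal G$.*

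*Proof.* *Invariance.* Consider a smooth solution of $\dot y=-\nabla\tilde f(y)$ starting in $Z$. Since $d\nu(J\rho_y\eta)=i\eta\nu$, we have
$$\tfrac12\tfrac{d}{dt}\|\nu\|^2=-\langle i\mu\nu,\nu\rangle-\|d\nu^*\nu\|^2 .$$
By Gronwall's inequality $\nu\equiv0$, so $\dot y=-\nabla f(y)$. In particular $\dot\phi=-i\mu\phi$, so each value of $\phi$ moves within a $G$-orbit. Thus the solution stays in $Z$, and $I$ is constant.

Also $\dot\mu=-\rho_y^*\rho_y\mu$, which gives
$$(\partial_t+d^*d)\tfrac12|\mu|^2=-|d_A\mu|^2-|\mu\phi|^2\le0 .$$
So $\max|\mu|$ is non-increasing, and $Z^R$ is preserved.

*Existence and compactness.* Fix $x\in\mathcal X$. By Uhlenbeck's theorem [Uh], connections with curvature bounded in $L^4$ are bounded in $W^{1,4}$ after gauge transformation. By approximation, the gauge transformations can be taken smooth. Combine this with Lemma 5.1 and the elliptic estimate for $\bar\partial_A\phi=0$. It follows that each point of $Z^R$ is gauge equivalent to some $x+u_0$, with $u_0$ bounded in $W^{1,4}$ in terms of $R$.

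Use DeTurck's trick, and solve
$$\dot u=-\nabla\tilde f(x+u)-\rho_{x+u}\rho_x^*u=-\mathcal L_xu+\mathcal N(u),\qquad u(0)=u_0 .$$
Here $\mathcal N$ is polynomial in $(u,\nabla u)$ and affine in $\nabla u$. So $\mathcal N:W^{1,4}\to L^4$ is Lipschitz on bounded sets. Semilinear parabolic theory [He, Ch. 3], [Ta, §15.1] gives a smooth solution on $[0,\delta]$, where $\delta=\delta(R)\in(0,1]$. It also bounds each $\|u(\delta)\|_k$ in terms of $R$ and $k$.

Solve $g^{-1}\dot g=\rho_x^*u$ with $g(0)=1$. Then $g\cdot(x+u)$ solves $\dot y=-\nabla\tilde f(y)$. Since $Z^R$ is preserved, we can iterate to obtain a global solution. The bounds on $u(\delta)$ give (c), because $\varphi_1(Z^R)\subset\varphi_\delta(Z^R)$.

*Uniqueness and dependence on the data.* System (5.1) is semilinear for the sectorial operator $0\oplus\mathcal L_x$ on $H^k\oplus H^{k-1}$. Its nonlinearity is a continuous polynomial on the fractional domain $H^k\oplus H^k$ of exponent $\frac12$.

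By [He, §§3.3–3.4], its solutions are unique and jointly continuous in time and initial data. Moreover, the initial data whose solutions exist on $[0,T]$ form an open set, on which the time-$T$ map is analytic. Compose this map with the polynomial map
$$\mathcal X^{k+2}\to H^k\oplus H^k,\qquad y\mapsto(y-x,-\nabla\tilde f(y)).$$
This gives (b) and, since $k$ is arbitrary, the rest of (a). ∎

## 6. The unstable set

Fix regular values $a<b$ with at most one critical value $c$ between them. If there is none, take any $c\in(a,b)$ and put $C=W=\emptyset$. Define
$$W'=W\cap\{f\ge a\},\qquad W^R=W'\cap\{I\le R\}.$$

At $x\in C$ we have $d_A\mu=0$, so $|\mu|^2\equiv2c/\mathrm{vol}(X)$. We always take $R$ large enough that $R^2\ge 2c/\mathrm{vol}(X)$. By Proposition 5.2(a), each point of $W^R$ then has a backward trajectory in $W^R\subset Z^R\cap Z_c$.

### 6.1 The one-sided gradient inequality

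The proof uses a version of Kirwan's minimising manifold.

**Lemma 6.1.** *Each $x\in C$ has an $H^3$-neighbourhood on which (PL) holds, with the $L^2$ norm of the gradient.*

*Proof.* Put $\beta=\mu(x)$, so that $\rho_x\beta=0$. Define a self-adjoint bundle endomorphism by
$$\mathcal B(\alpha,\psi)=J([\beta,\alpha],\beta\psi).$$
Its eigenvalues are constant on $X$, since $\beta$ is parallel. Split the $H^3$ tangent space as $\mathcal T_-\oplus\mathcal T_{\ge0}$ according to their signs.

We have $J\rho_{x+w}\beta=\mathcal Bw$. Therefore
$$\langle\mu(x+w),\beta\rangle=\|\beta\|^2+\tfrac12\langle\mathcal Bw,w\rangle. \tag{6.1}$$
Since $f\ge\langle\mu,\beta\rangle-\frac12\|\beta\|^2$, it follows that $f\ge c$ on $x+\mathcal T_{\ge0}$.

Let $\rho^{\mathbb C}$ be the complex-linear extension of $\rho_x$. Because $e^{t\beta}$ fixes $x$, the operator $\rho^{\mathbb C}$ intertwines $i\,\mathrm{ad}\,\beta$ with $\mathcal B$. Let $\mathfrak n$ be the space of $H^4$ sections of the negative eigenbundle of $i\,\mathrm{ad}\,\beta$. Since $\rho^{\mathbb C}$ has injective symbol, there is an $L^2$-orthogonal splitting into closed subspaces
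$$\mathcal T_-=\rho^{\mathbb C}(\mathfrak n)\oplus S_- .$$
The space $S_-$ is orthogonal to the whole image of $\rho^{\mathbb C}$. Hence $d\mu_x(s)=0$ for $s\in S_-$.

Conjugation exchanges the negative and positive eigenbundles of $i\,\mathrm{ad}\,\beta$. So for $\zeta\in\mathfrak n$, the $\mathcal T_-$-component of $\rho_x(\zeta+\bar\zeta)$ is $\rho^{\mathbb C}\zeta$. It follows that
$$H^4(\mathrm{ad}P)\times\mathcal T_{\ge0}\times S_-\to\mathcal X^3,\qquad(\eta,w,s)\mapsto e^\eta\cdot(x+w+s)$$
has surjective derivative at $0$. By gauge invariance, it suffices to prove (PL) at points $x+w+s$ with $w\in\mathcal T_{\ge0}$ and $s\in S_-$ both small.

Put $z=x+w+\theta s$. Using (6.1) and $d\mu_x(s)=0$, we get
$$\begin{aligned}\frac{d^2}{d\theta^2}f(z)&=\|d\mu_z(s)\|^2+\langle\mu(z),d^2\mu(s,s)\rangle\\&=\langle\mathcal Bs,s\rangle+O\big(\|z-x\|_{C^0}^2+\|\mu(z)-\beta\|_{C^0}\big)\|s\|^2 .\end{aligned}$$
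Since $H^3\subset C^1$, this is at most $-\lambda\|s\|^2$ for a fixed $\lambda>0$ when $w$ and $s$ are small. Now apply (4.2). ∎

### 6.2 Decay and attraction

**Lemma 6.2.** *Fix $R$, $k\ge3$ and $x\in C$. There is $\gamma_0>0$ such that every backward trajectory $(y_t)_{t\le0}$ in $Z^R\cap Z_c$, with $y_0$ sufficiently $H^k$-close to $x$, satisfies*
$$\|\dot y_t\|_k\lesssim(c-f(y_0))^{1/4}e^{\gamma_0t}\quad\text{for all }t\le0 .$$

*Proof.* Put $v=\dot y$ and $\varepsilon(t)=c-f(y_t)\ge0$. Since $|\mu|\le R$,
$$\tfrac{d}{dt}\|v\|^2=-2\|d\mu(v)\|^2-2\langle\mu,d^2\mu(v,v)\rangle\lesssim\|v\|^2 .$$
Therefore $\|v(t)\|^2\lesssim\int_{t-1}^t\|v\|^2\le\varepsilon(t)$.

Every $y_t$ lies in $\varphi_1(Z^R)$. By Proposition 5.2(c), the continuous gauge-invariant function $\|\nabla f\|_{2k,A}$ is bounded on this set. Integration by parts gives $\|\nabla_A^jv\|^2\lesssim\|\nabla_A^{2j}v\|\,\|v\|$, with a constant independent of $A$. Hence
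$$\|v(t)\|_{k,A_t}\lesssim\varepsilon(t)^{1/4}\quad\text{for all }t\le0 .$$

Fix an $H^k$-ball about $x$ on which (PL) holds. Suppose the trajectory lies in this ball during $[t_0,0]$. On that interval, $\varepsilon(t)\le e^{\kappa t}\varepsilon(0)$, and the norms $\|\cdot\|_{k,A_t}$ and $\|\cdot\|_k$ are uniformly equivalent. So the claimed estimate holds on $[t_0,0]$, with $\gamma_0=\kappa/4$.

Integrating gives $\|y_{t_0}-y_0\|_k\lesssim\varepsilon(0)^{1/4}$. If $y_0$ is close enough to $x$, the trajectory therefore never leaves the ball. ∎

**Lemma 6.3.** *Suppose that $z_n\in Z^R\cap Z_b$, that $t_n\to\infty$, and that $f(\varphi_{t_n}z_n)\ge a$. Then a subsequence of $\varphi_{t_n}z_n$ converges modulo $\mathcal G$ to a point of $W^R$. In particular, $W^R/\mathcal G$ is compact and $W'$ is closed.*

*Proof.* By Proposition 5.2(c) and a diagonal argument, we may assume that for each integer $j\ge0$ the sequence $\varphi_{t_n-j}z_n$ converges modulo $\mathcal G$ to some $w_j$. The orbit space is Hausdorff and $\varphi_1$ is continuous. So we can choose the representatives inductively with $\varphi_1w_{j+1}=w_j$. They lie on a backward trajectory $(y_t)$ in $Z^R\cap f^{-1}[a,b]$, with $y_{-j}=w_j$.

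The values $f(w_j)$ increase to some $c'\in[a,b]$. A subsequence of the $w_j$ converges modulo $\mathcal G$ to a point $x$, and $f(\varphi_1x)=c'=f(x)$. So $x$ is critical, $c'=c$, and the trajectory lies in $Z_c$.

For each $k$, Lemma 6.2 applies to a suitable gauge transform of a time-translate of $(y_t)$. Thus $\dot y_t$ decays exponentially in every $H^k$ as $t\to-\infty$. So $y_t$ converges in $\mathcal X$ to a point of $C$, and $w_0\in W^R$.

Any sequence in $W^R$ can be written as $\varphi_nz_n$ with $z_n\in Z^R\cap Z_b$. So $W^R/\mathcal G$ is compact. Since $I$ is continuous, $W'$ is closed. ∎

### 6.3 A finite-dimensional parametrisation

**Proposition 6.4.** *For each $R$ there is a tame set $Q_R\subset\mathcal X^3$ such that $Q_R\subset W'$ and $W^R\subset\mathcal G\,Q_R$.*

*Proof.* *Near a critical point.* Let $x=(A,\phi)\in C$. For $p=(\alpha,\psi)$, put
$$\Theta(p)=\nabla\tilde f(x+p)+(d_Ad_A^*\alpha,0).$$
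This is an analytic map $H^5\to H^3$ with $\Theta(0)=0$ and elliptic linearisation. Its zeros are smooth, by elliptic regularity. By the implicit function theorem, the zeros near $0$ lie on a finite-dimensional analytic submanifold $\Sigma$ through $0$.

Apply Lemma 4.1 with $k=5$, $\mathcal L=\mathcal L_x$ and $\gamma\le\gamma_0$. Let $B_x$ be the set of $(p,\xi)$ in a small closed coordinate ball about $0$ in $\Sigma\times E_-$ that satisfy the following conditions:

* $\Theta(p)=0$ and $f(x+p)=c$;
* for all $t\le0$, the path $y_t=x+u_{p,\xi}(t)$ satisfies $\dot y_t=-\nabla f(y_t)$ and $\nu(y_t)=0$, and its section takes values in $Y$.

These conditions form a family of scalar analytic equations in $(p,\xi)$. By (F), $B_x$ is compact semianalytic.

Put $F_x(p,\xi)=x+u_{p,\xi}(0)$. For $(p,\xi)\in B_x$, the point $p$ is smooth. By Lemma 4.1(b), $y_t$ is then a smooth backward trajectory in $Z$, converging in $C^\infty$ to $x+p\in C$. Hence $F_x(B_x)\subset W$.

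Conversely, let $y_0\in W^R$ be sufficiently $H^5$-close to $x$. By Lemma 6.2, its backward trajectory has velocity small in $\mathcal C^5_\gamma$, and converges to a point of $C$ that is $H^5$-close to $x$. By the slice theorem, some $g\in\mathcal G$ close to $1$ in $H^6$ puts this limit into Coulomb gauge relative to $A$.

Write the transformed limit as $x+p$. Then $p$ is small and $\Theta(p)=0$. By (5.1) and Lemma 4.1(a), $gy_0\in F_x(B_x)$. So there is an invariant open set $O_x\ni x$ with
$$W^R\cap O_x\subset\mathcal G\,F_x(B_x).$$

*Down to level $a$.* By Lemma 6.3, finitely many sets $O_{x_i}$ cover $C\cap W^R$. Points of $W$ at level $c$ are critical. So, by compactness, there are $\eta,\delta>0$ such that

* $W^R\cap\{f>c-\eta\}\subset\bigcup_iO_{x_i}$;
* $\|\nabla f\|^2\ge\delta$ on $W^R\cap\{f\le c-\eta\}$.

Take $T>(c-a)/\delta$. Every backward trajectory in $W^R$ satisfies $f(y_{-T})>c-\eta$. Therefore
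$$Q_R=\{f\ge a\}\cap\bigcup_i\varphi_T\big(F_{x_i}(B_{x_i})\big)$$
satisfies both inclusions. It is tame by Proposition 5.2(b). ∎

## 7. Proof of Theorem C

We use the following consequence of the slice theorem and Lemma 2.1(a).

**(R)** *Let $D\subset\mathcal X$ be closed and invariant. Suppose that each $(A_0,\phi_0)\in D$ has a $K_0$-invariant open neighbourhood $U$ in the slice $S^3\cap\mathcal X$, with a continuous $K_0$-equivariant map $r:U\to D$ fixing $U\cap D$ pointwise. Then $D$ is a $\mathcal G$-equivariant neighbourhood retract of $\mathcal X$.*

Indeed, $g\cdot s\mapsto g\cdot r(s)$ is a local map of the kind required in Lemma 2.1(a).

Below, we regard $\mathcal X^3$ as an orthogonal representation of $K_0$ with origin $(A_0,0)$.

**Lemma 7.1.** *The sets $W'$ and $W'\cap Z_a$ are equivariant neighbourhood retracts of $\mathcal X$.*

*Proof.* Let $(A_0,\phi_0)\in W'$. Put
$$S_0=\{(A_0+\alpha,\phi)\in S^3:\ \|\alpha\|_3\le\epsilon/2,\ \|\phi\|_3\le\|\phi_0\|_3+1\},\qquad Q=W'\cap S_0 .$$
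Choose $R$ so that $I\le R$ on $S_0$. Write the tame set of Proposition 6.4 as $Q_R=F(B)$.

The set $B\cap F^{-1}(\mathcal G^4S_0)$ is compact. By the slice theorem, we can cover it by finitely many closed balls $\Delta_i$, near each of which there is an analytic map $g_i$ into $\mathcal G^4$ with $g_i(q)F(q)\in S^3$. For $q\in B\cap\Delta_i$, the gauge transformation $g_i(q)$ is smooth, because $F(q)$ is smooth. Hence
$$Q=S_0\cap\bigcup_i\{h\,g_i(q)F(q):\ h\in K_0,\ q\in B\cap\Delta_i\}.$$
The group $K_0$ is a compact analytic manifold, and $S_0$ is cut out of $S^3$ by analytic inequalities. So $Q$ is tame.

In the $C^\infty$ topology, $Q/K_0$ is homeomorphic to a closed subset of the compact space $W^R/\mathcal G$. Thus $Q$ is $C^\infty$-compact, and its $C^\infty$ and $H^3$ topologies agree. The retraction onto $Q$ given by Lemma 2.2 is therefore $C^\infty$-continuous. Restrict it to the interior of $S_0$ in the slice, and apply (R).

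For $W'\cap Z_a$, add the analytic equation $f=a$. ∎

**Lemma 7.2.** *The sets $Z$ and $Z_a$ are equivariant neighbourhood retracts of $\mathcal X$.*

*Proof.* We use the Kuranishi method at $(A_0,\phi_0)\in Z$. Identify connections with their $(0,1)$-parts. Let $\mathcal H$ be the finite-dimensional space of $A_0$-harmonic $(0,1)$-forms with values in the complexified adjoint bundle.

Apply the inverse function theorem to the map $(\zeta,\alpha)\mapsto e^\zeta\cdot(A_0+\alpha)$, where $\zeta\in H^4$ is orthogonal to $\ker\bar\partial_{A_0}$ and $\alpha\in\mathcal H$. Every $A$ that is $H^3$-close to $A_0$ can then be written as
$$A=g(A)\cdot(A_0+\alpha(A)),$$
where $g(A)$ is a complex gauge transformation, $g(A_0)=1$ and $\alpha(A_0)=0$. The maps $g$ and $\alpha$ are $K_0$-equivariant. By elliptic regularity, they are continuous in the $C^\infty$ topology.

Let $\Pi$ be the orthogonal projection onto the $A_0$-holomorphic sections of $\mathcal V$. For small $\epsilon'$, put
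$$Q=\{(A_0+\alpha,\phi)\in Z:\ \alpha\in\mathcal H,\ \|\alpha\|\le\epsilon',\ \|\Pi\phi\|\le\|\phi_0\|+1\}.$$
Let $\mathsf G$ be the generalised inverse of $\bar\partial_{A_0}$, so that $\mathsf G\bar\partial_{A_0}=1-\Pi$ and $\Pi\mathsf G=0$. On $Q$ we have
$$\phi=(1+\mathsf G\alpha)^{-1}\Pi\phi .$$
The right side is analytic in the finite-dimensional variable $(\alpha,\Pi\phi)$. Membership in $Z$ is a family of analytic equations in this variable. By (F), $Q$ is tame. Elliptic estimates show that $Q$ is $C^\infty$-compact.

Lemma 2.2 now gives a $K_0$-equivariant, $C^\infty$-continuous neighbourhood retraction $r$ onto $Q$. On a $K_0$-invariant neighbourhood of $(A_0,\phi_0)$, the map
$$y=(A,\phi)\longmapsto g(A)\cdot r\big(g(A)^{-1}y\big)$$
takes values in $Z$ and fixes the points of $Z$. By (R), $Z$ is a neighbourhood retract.

Finally, since $a$ is a regular value, $\{y\in Z:f(\varphi_1y)<a\}$ is an invariant open neighbourhood of $Z_a$ in $Z$. On it, the first time of entry into $Z_a$ is continuous. Flowing for that time retracts this neighbourhood onto $Z_a$. ∎

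**Proof of parts 1 and 2.** The semiflow was constructed in Proposition 5.2. The set $Z_a\cup W=Z_a\cup W'$ is closed and forward invariant. By Lemmas 7.1, 7.2 and 2.1(b), it is a neighbourhood retract of $\mathcal X$. By Lemma 2.1(c), it is an NDR in $Z$. It lies in $\{f<b\}$, so after shrinking the neighbourhood it is also an NDR in $Z_b$.

Suppose that the attraction hypothesis of Lemma 2.3 fails in $Z_b$. Then there are an invariant open set $U\supset Z_a\cup W$, a convergent sequence $z_n$ in $Z_b$, and times $t_n\to\infty$, such that $\varphi_{t_n}z_n\notin U$. In particular $f(\varphi_{t_n}z_n)>a$. The sequence $z_n$ lies in some $Z^R$. By Lemma 6.3, a subsequence of $\varphi_{t_n}z_n$ converges modulo $\mathcal G$ to a point of $W\subset U$. This is a contradiction.

So Lemma 2.3 applies, and $Z_a\cup W$ is an equivariant SDR of $Z_b$. Part 1 is the case $W=\emptyset$.

For the statement on cohomology, let $y\in W^R\setminus C$. By Lemma 6.3, $\|\nabla f\|$ is bounded below by a positive constant on $W^R\cap\{f\le f(y)\}$. So $y$ reaches $Z_a$ in finite time. The flow therefore deformation retracts $(Z_a\cup W)\setminus C$ onto $Z_a$. The set $W\cap\{f>a\}$ is an open neighbourhood of $C$ in both $Z_a\cup W$ and $W$. By excision,
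$$H_{\mathcal G}^*(Z_b,Z_a)\cong H^*_{\mathcal G}\big(Z_a\cup W,\,(Z_a\cup W)\setminus C\big)\cong H^*_{\mathcal G}(W,W\setminus C).$$

**Proof of part 3.** Let $\mathfrak t$ be the Lie algebra of a maximal torus of $K$, and put $\Lambda=\ker(\exp|_{\mathfrak t})$. At a critical point, $\mu$ is parallel and annihilates $\phi$. So $\mu$ is everywhere conjugate to a fixed $\beta\in\mathfrak t$, and $(P,A)$ reduces to the centraliser of $\beta$, which is connected.

Let $\mathfrak s\subset\mathfrak t$ be the common kernel of those roots of $K$ and weights of $V$ that vanish at $\beta$. It contains $\beta$, and it is one of finitely many rational subspaces. Each $\eta\in\mathfrak s$ defines a parallel section with $\eta\phi=0$. Over a surface, the reduced bundle is topologically induced from the maximal torus. By Chern–Weil theory, there is therefore $\ell\in\Lambda$ such that
$$\mathrm{vol}(X)\,\langle\beta+\tau,\eta\rangle=\int_X\langle F_A,\eta\rangle=\langle\ell,\eta\rangle\quad\text{for all }\eta\in\mathfrak s .$$
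Thus $\beta=\mathrm{pr}_{\mathfrak s}(\ell/\mathrm{vol}(X)-\tau)$, where $\mathrm{pr}_{\mathfrak s}$ is the orthogonal projection. By rationality, $\mathrm{pr}_{\mathfrak s}\Lambda$ is a lattice. So only finitely many critical values $\frac12\mathrm{vol}(X)|\beta|^2$ lie in any bounded interval. ∎
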